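\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\tensor}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nov}[1]{(\!( {#1} )\!)}

\usepackage[hypertexnames=false]{hyperref}

\begin{document}

\title[Cut-off homotopies and finite domination]{Cut-off homotopies and
  finite domination.\\A short proof of the H\"uttemann--Quinn criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  \textsc{H\"uttemann} and \textsc{Quinn} showed that finite domination
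  of a complex over a \textsc{Laurent} polynomial ring in several
  variables is detected by the \textsc{Novikov} rings attached to the
  cones of a complete fan. We give a short, self-contained proof of
  their theorem, over an arbitrary ground ring. Necessity comes from one
  recursively defined homotopy. For sufficiency we cut off finitely many
  homotopies, compose the resulting cochain maps, and sum a geometric
  series.
\end{abstract}

\maketitle

\tableofcontents

\part*{Introduction}

Suppose that $R$ is a subring of a unital ring~$K$, and that $C$ is a
cochain complex of $K$-modules. One says that $C$ is {\it $R$-finitely
  dominated\/} if, after restriction of scalars to~$R$, it has the
homotopy type of a bounded complex of finitely generated projective
modules. By \cite[Proposition~3.2]{Ran85} this happens precisely when
the identity of~$C$ factors, up to $R$-linear homotopy, through a
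bounded complex of finitely generated free $R$-modules.

The notion turns up when one asks whether finiteness survives the
passage to an infinite covering space, or to a subgroup of infinite
index. Typical instances are the work of \textsc{Dwyer} and
\textsc{Fried} on free abelian covers~\cite{DF}, and that of
\textsc{Bieri} and \textsc{Renz} on normal subgroups with abelian
quotient~\cite{BR}.

\medbreak

The one-variable case was settled by \textsc{Ranicki}
\cite[Theorem~2]{Ran95}: {\it a bounded complex of finitely generated
  free $R[x,x\inv]$-modules is $R$-finitely dominated exactly when it
  becomes acyclic over both \textsc{Laurent} series rings $R\nov{x}$
  and~$R\nov{x\inv}$.} \textsc{H\"uttemann} and \textsc{Quinn} extended
this by iteration~\cite{HQ1}, then to a criterion involving eight rings
in two variables~\cite{HQ2}, and finally to a criterion in any number of
variables, with one ring for each non-zero cone of a complete
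fan~\cite{HQ}.

Their proof of necessity in~\cite{HQ} develops homotopy commutative
cubes, higher-dimensional mapping tori and truncated product
totalisations. Sufficiency is deduced from a theorem of
\textsc{Sch\"utz} \cite[Theorem~4.7]{Sch}, which characterises finite
domination by acyclicity over the \textsc{Novikov} completions for all
non-zero real characters. That theorem belongs to the theory of
$\Sigma$-invariants. The related treatment by \textsc{Farber},
\textsc{Geoghegan} and \textsc{Sch\"utz} \cite[Theorem~8]{FGS} goes
through finiteness over monoid rings of half spaces, and uses spectral
sequences.

In this paper both halves of the criterion are proved directly, by
calculating with endomorphisms of the given complex. Neither the results
of~\cite{HQ} nor any theorem on $\Sigma$-invariants is used.

\section*{Informal statement of results}

Let $D$ be a bounded complex of finitely generated free modules over the
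group ring $L = R[M]$ of a lattice~$M$. An $L$-linear endomorphism
of~$D$ is a matrix of \textsc{Laurent} polynomials, so it has a support,
which is a finite subset of~$M$. We show that the following statements
are equivalent:
\begin{enumerate}
\item $D$ is $R$-finitely dominated.
\item There is a finite set $F \subseteq M$ such that, for every $m \in
  M$, the identity of~$D$ is $L$-linearly homotopic to a map supported
  in $m+F$.
\item For every non-zero linear form~$\xi$, the identity of~$D$ is
  $L$-linearly homotopic to a map supported in the half space $\xi>0$.
\end{enumerate}
Here $(1) \Rightarrow (2)$ is Proposition~\ref{prop:translate}, $(2)
\Rightarrow (3)$ is obvious, and $(3) \Rightarrow (1)$ is
Theorem~\ref{thm:movable}. The main theorem of~\cite{HQ}, stated in full
as Theorem~\ref{thm:main}, follows quickly. Placing $m+F$ inside a cone
gives acyclicity over its \textsc{Novikov} ring, and truncating a
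contraction over such a ring gives~(3).

Several ingredients are borrowed. Condition~(3), and the plan of using
it to push chains towards the origin, come from \textsc{Bieri} and
\textsc{Renz}~\cite{BR}; see also~\cite{Sch,FGS}. Its link with
\textsc{Novikov} homology goes back to \textsc{Sikorav}~\cite{Sik}, and
the geometric series and truncation arguments are the usual ones,
cf.~\cite{FGS}. Lemma~\ref{lem:cover} is a form of the geometric lemma
of \textsc{Bieri} and \textsc{Strebel}~\cite{BS}. Lemma~\ref{lem:small}
combines an algebraic version of \cite[Proposition~1.3]{FR} with the
parametrix argument of \textsc{Fredholm} theory.

The simplification has two sources. First, the uniform statement~(2) is
read off from the standard recursion for building a homotopy on a free
complex. It replaces all of the cubical machinery. Second, the
homotopies supplied by~(3) are not fitted together one degree at a time,
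in the manner of~\cite{BR}. Each is cut off to the region where it is
useful, and the resulting cochain maps are simply composed. This yields
one explicit formula for all degrees at once, which we have not found in
the literature.

\section*{Structure of the paper}

There are two parts. The first establishes the equivalence of the three
statements above and involves no power series. The second recalls cones,
fans and their \textsc{Novikov} rings, and ends with the main theorem.

\section*{Conventions}

The ring $R$ is unital and need not be commutative. We work with right
modules and with differentials of degree~$+1$. We fix a lattice~$M$ of
rank~$n$ and put $M_\bR = M \tensor \bR$. The monomials of $L = R[M]$
are written $x^m$ for $m \in M$; they are central.

Throughout, $D$ is a bounded complex of finitely generated free
$L$-modules with a chosen basis in each degree. We regard it as a single
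graded module with an endomorphism~$d$. A {\it homotopy\/} is an
endomorphism~$s$ of degree~$-1$, and we write
\[\partial s = ds + sd \ .\]
This is a cochain map, and $\partial(sf) = (\partial s)f$ for every
cochain map~$f$.

Apart from elementary facts about polyhedral cones, we use two standard
results: the equivalence of the two descriptions of finite domination
given at the outset, and the contractibility of bounded acyclic
complexes of free modules.

\part{Homotopies and supports}
\label{part:supports}

\section{Small maps}

Let $D_m$ be the $R$-span of the elements $ex^m$, where $e$ runs through
the basis of~$D$. Each $D_m$ is a finitely generated free graded
$R$-module, and $D = \bigoplus_{m \in M} D_m$. For $X \subseteq M$ let
$D_X = \bigoplus_{m \in X} D_m$, and let $\pi_X \colon D \to D$ be the
$R$-linear projection onto~$D_X$.

The {\it support\/} $\supp f$ of an $L$-linear endomorphism~$f$ is the
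finite set of exponents occurring in its matrix. Thus $f(D_m) \subseteq
D_{m + \supp f}$.

Call an $R$-linear endomorphism of~$D$ {\it small\/} if its image lies
in a finitely generated $R$-submodule, that is, in~$D_F$ for some finite
set~$F$. The small maps form a two-sided ideal of $\mathrm{End}_R(D)$.
We write $\equiv$ for congruence modulo this ideal.

\begin{lemma}
  \label{lem:small}
  The following are equivalent:
  \begin{enumerate}[{\rm (a)}]
  \item $D$ is $R$-finitely dominated.
  \item $\partial G \equiv 1$ for some $R$-linear homotopy~$G$.
  \item $\partial T \equiv A$ for some $R$-linear homotopy~$T$ and some
    automorphism~$A$ of the graded $R$-module~$D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A map factoring through a bounded complex of finitely generated
  $R$-modules is small, so (a) implies~(b). Conversely, suppose that $p
  = 1 - \partial G$ is small. Working upwards from the lowest degree,
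  choose finite sets $F_k$ with $p(D^k) \subseteq D^k_{F_k}$ and $F_k +
  \supp d \subseteq F_{k+1}$. The modules $D^k_{F_k}$ form a bounded
  subcomplex of finitely generated free $R$-modules through which $p$
  factors. This gives~(a).

  Clearly (b) implies~(c). Given~(c), we have $dA \equiv Ad$ because
  $\partial T$ commutes with~$d$. Hence $dA\inv \equiv A\inv d$, and
  $\partial (A\inv T) \equiv A\inv \partial T \equiv 1$.
\end{proof}

\section{Finite domination implies movability}

\begin{proposition}
  \label{prop:translate}
  If $D$ is $R$-finitely dominated, there is a finite set $F \subseteq
  M$ with the following property: for every $m \in M$ there is an
  $L$-linear homotopy~$s$ with $\supp (1 - \partial s) \subseteq m + F$.
\end{proposition}

\begin{proof}
  Choose an $R$-linear homotopy $G$ such that $p = 1 - \partial G$ is
  small. For each $m \in M$ define an $L$-linear homotopy~$s_m$ by
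  descending induction on the degree, setting
  \[s_m e = Gy \qquad \text{where} \qquad y = e x^{-m} - s_m d e\]
  for each basis element~$e$. Let $\varphi_m = x^{-m} - \partial s_m$.
  Since $d^2=0$ we have $dy = \varphi_m de$, and therefore
  \begin{equation}
    \label{eq:recursion}
    \varphi_m e = y - dGy = py + G dy = py + G \varphi_m de \ .
  \end{equation}

  We claim that for each~$k$ there is a finite set~$F_k$, {\it
    independent of\/}~$m$, such that $\varphi_m e \in D_{F_k}$ for all
  basis elements $e$ of degree~$k$. This is vacuous for large~$k$. If it
  holds for $k+1$, then $\varphi_m de \in D_{F_{k+1} + \supp d}$ by
  $L$-linearity. By~\eqref{eq:recursion},
  \[\varphi_m e \in p(D) + G \big( D_{F_{k+1} + \supp d} \big) \ .\]
  The right-hand side does not involve~$m$ and lies in a finitely
  generated $R$-module, so the claim holds for~$k$.

  As $D$ is bounded, one finite set~$F$ contains $\supp \varphi_m$ for
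  all~$m$. For $s = x^m s_m$ the map $1 - \partial s = x^m \varphi_m$
  has support in $m+F$.
\end{proof}

\begin{definition}
  The complex $D$ is {\it movable over~$R$} if for every non-zero linear
  form $\xi \colon M_\bR \to \bR$ there is an $L$-linear homotopy~$s$
  such that $\xi>0$ on $\supp (1 - \partial s)$.
\end{definition}

Every open half space contains a lattice translate of~$F$, so an
$R$-finitely dominated complex is movable over~$R$.

\section{Movability implies finite domination}

Fix an inner product on~$M_\bR$, and write $B(m,\rho) = \{m' \in M \,:\,
|m'-m| \leq \rho\}$.

\begin{lemma}
  \label{lem:cover}
  Let $D$ be movable over~$R$, and let $n \geq 1$. There are $L$-linear
  homotopies $s_1, \ldots, s_\ell$ and a number $\varepsilon>0$ such
  that, with $\varphi_j = 1 - \partial s_j$, the sets
  \[X_j = \big\{ m \in M \,:\, |m+a| \leq |m| - \varepsilon
  \text{ for all } a \in \supp \varphi_j \big\}\]
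  have the following property: given $\rho \geq 0$, for all but finitely
  many $m \in M$ the ball $B(m,\rho)$ is contained in one of the~$X_j$.
\end{lemma}

\begin{proof}
  For an $L$-linear homotopy $s$ and $\varepsilon > 0$, consider the set
  of unit vectors~$u$ with $\langle u,a \rangle < -2\varepsilon$ for all
  $a \in \supp (1-\partial s)$. These sets are open, and by movability
  they cover the unit sphere. Take a finite subcover. Let $s_1, \ldots,
  s_\ell$ be the homotopies occurring in it, and $\varepsilon$ the least
  of the corresponding numbers.

  Given $m \neq 0$, put $u = m/|m|$ and choose $j$ with $\langle u,a
  \rangle < -2\varepsilon$ for all $a \in \supp \varphi_j$. From
  $\langle u, m+b \rangle \leq |m+b| \leq (|m+b|^2 + |m|^2)/(2|m|)$ we
  get
  \[0 \leq |m+b| - |m| - \langle u,b \rangle \leq \frac{|b|^2}{2|m|}
  \qquad \text{for all } b \in M_\bR \ .\]
  Hence, for $|b| \leq \rho$ and $a \in \supp \varphi_j$,
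  \[|m+b+a| - |m+b| \leq \langle u,a \rangle +
  \frac{(\rho + |a|)^2}{2|m|} \ .\]
  Only finitely many vectors~$a$ occur, so the right-hand side is less
  than $-\varepsilon$ once $|m|$ is large enough.
\end{proof}

We need two measurements of an $R$-linear endomorphism~$f$ of~$D$. It
has {\it spread at most~$c$} if $f(D_m) \subseteq D_{B(m,c)}$ for
all~$m$. It has {\it gain at most~$c$}, where now $c$ may be negative,
if
\[f(D_m) \subseteq \bigoplus_{|m'| \leq |m| + c} D_{m'}
\qquad \text{for all } m \ .\]
A bound on the spread is also a bound on the gain. For either
measurement, bounds add under composition, and a common bound for
several maps is a bound for their sum.

In the next proof, the $q$th power of~$\varphi_j$ lowers norms by
$q\varepsilon$ deep inside~$X_j$. The point is that the cost of cutting
it off does not depend on~$q$.

\begin{theorem}
  \label{thm:movable}
  If $D$ is movable over~$R$, then it is $R$-finitely dominated.
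\end{theorem}

\begin{proof}
  For $n=0$ there is nothing to prove. Otherwise take the data of
  Lemma~\ref{lem:cover}. Let $c>0$ bound the spread of~$d$ and of all
  the~$s_j$, and choose an integer~$q$ with $q\varepsilon \geq 2c\ell$.
  Define $R$-linear maps
  \[\theta_j = \varphi_j \pi_{X_j} \ , \qquad
  t_j = s_j (1 + \theta_j + \ldots + \theta_j^{q-1}) \ , \qquad
  \psi_j = 1 - \partial t_j \ .\]
  The map $\theta_j$ has spread at most~$2c$ and, by definition
  of~$X_j$, gain at most~$-\varepsilon$. So $t_j$ has spread at most
  $(2q-1)c$ and gain at most~$c$. Consequently,
  \begin{equation}
    \label{eq:everywhere}
    \psi_j \text{ has spread at most } 2cq
    \text{ and gain at most } 2c \ .
  \end{equation}

  Suppose that $B(m,2cq) \subseteq X_j$. When $\psi_j$ or $\theta_j^q$
  is evaluated on~$D_m$, the map $\theta_j$ is only ever applied to
  elements of $D_{B(m,2cq)}$, where it agrees with~$\varphi_j$. Since
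  $\varphi_j$ is a cochain map,
  \[1 - \partial \Big( s_j \sum_{i=0}^{q-1} \varphi_j^i \Big)
  = 1 - (1-\varphi_j) \sum_{i=0}^{q-1} \varphi_j^i = \varphi_j^q \ .\]
  We conclude that
  \begin{equation}
    \label{eq:inside}
    \psi_j = \theta_j^q \text{ on } D_m
    \qquad \text{whenever } B(m,2cq) \subseteq X_j \ .
  \end{equation}

  Now form the composite $\psi = \psi_\ell \cdots \psi_1$. Its factors
  are cochain maps, so a telescoping sum gives
  \[1 - \psi = \partial T \qquad \text{for} \qquad
  T = \sum_{j=1}^{\ell} t_j \psi_{j-1} \cdots \psi_1 \ .\]
  Let $Y$ be the set of those $m$ for which $B(m, 2cq\ell)$ lies in
  some~$X_j$. Its complement in~$M$ is finite by Lemma~\ref{lem:cover}.
  Take $m \in Y$ and such an index~$j$. By~\eqref{eq:everywhere}, the
  map $\psi_{j-1} \cdots \psi_1$ sends $D_m$ into the sum of the
  $D_{m'}$ with $|m'-m| \leq 2cq(\ell-1)$, and \eqref{eq:inside} applies
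  to each such~$m'$. Therefore
  \[\psi = \psi_\ell \cdots \psi_{j+1} \, \theta_j^q \,
  \psi_{j-1} \cdots \psi_1 \qquad \text{on } D_m \ .\]
  The right-hand side has gain at most $2c(\ell-1) - q\varepsilon \leq
  -2c$.

  Thus $\psi \pi_Y$ has gain at most~$-2c$. As norms are non-negative,
  each element of~$D$ is annihilated by a power of $\psi\pi_Y$. So $1 -
  \psi\pi_Y$ is an automorphism, with inverse $\sum_{i \geq 0}
  (\psi\pi_Y)^i$. Finally $\pi_Y \equiv 1$, whence $\partial T \equiv 1
  - \psi\pi_Y$, and Lemma~\ref{lem:small} applies.
\end{proof}

\part{Novikov homology and finite domination}
\label{part:novikov}

\section{Cones, Novikov rings and fans}

The notions in this section are those of~\cite{HQ}.

\subsection*{Cones}

A {\it cone\/} $\sigma \subseteq M_\bR$ consists of the non-negative
linear combinations of finitely many elements of~$M$. Its {\it cospan\/}
$U = \sigma \cap (-\sigma)$ is a linear subspace spanned by elements
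of~$M$, and $\sigma$ is {\it pointed\/} if $U=\{0\}$. We call a linear
form {\it admissible for~$\sigma$} if it vanishes on~$U$ and is positive
on $\sigma \setminus U$. Such forms exist, because the image of~$\sigma$
in $M_\bR/U$ is pointed.

\subsection*{Novikov rings}

Let $\sigma$ be an $n$-dimensional cone with cospan~$U$, and let $w$ be
an interior vector. The {\it \textsc{Novikov} ring\/} $R\nov{\sigma}$
consists of the formal series $f = \sum_{m \in M} r_m x^m$ whose support
meets each coset of~$U$ in a finite set and satisfies $kw + \supp f
\subseteq \sigma$ for some $k \geq 0$. The product is convolution, and
$L$ is a subring. In~\cite{HQ} the same series are written as functions
$M/(M \cap U) \to R[M \cap U]$, by collecting the terms in each coset.

\begin{lemma}
  \label{lem:series}
  Let $\eta$ be admissible for the $n$-dimensional cone~$\sigma$, and
  let $f$ be a formal series supported in a translate of~$\sigma$. Then
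  $f \in R\nov{\sigma}$ if and only if, for each $r \in \bR$, only
  finitely many $m \in \supp f$ satisfy $\eta(m) \leq r$.
\end{lemma}

\begin{proof}
  Any translate of~$\sigma$ lies in $\sigma - kw$ for large~$k$, and
  $\eta$ is constant on cosets of~$U$. So the condition is sufficient.
  For the converse, note that the image of~$\sigma$ in $M_\bR/U$ is a
  closed cone on which $\eta$ is positive away from the origin. The part
  of any translate of it where $\eta \leq r$ is therefore bounded, and
  contains finitely many points of the lattice $M/(M \cap U)$. If $f \in
  R\nov{\sigma}$, each of these accounts for finitely many elements of
  $\supp f$.
\end{proof}

\subsection*{Fans}

Let $N_\bR$ be the space of linear forms on~$M_\bR$. Cones in~$N_\bR$
are defined using the lattice dual to~$M$. The {\it dual\/} of a pointed
cone $\sigma \subseteq N_\bR$ is the $n$-dimensional cone
\[\sigma^\vee = \{a \in M_\bR \,:\, v(a) \geq 0
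\text{ for all } v \in \sigma\} \ .\]
A (complete) {\it fan\/} is a finite set~$\Delta$ of pointed cones with
union~$N_\bR$, such that any two of them meet in a common face which
again belongs to~$\Delta$.

\begin{lemma}
  \label{lem:fan}
  Let $\Delta$ be a fan, let $\xi \in N_\bR$, and let $\sigma$ be the
  smallest cone of~$\Delta$ containing~$\xi$. Then $\xi$ is admissible
  for~$\sigma^\vee$.
\end{lemma}

\begin{proof}
  The form $\xi$ is non-negative on~$\sigma^\vee$, so it vanishes on the
  cospan. It remains to show that if $a \in \sigma^\vee$ and $\xi(a)=0$,
  then $v(a)=0$ for all $v \in \sigma$. For small $t>0$ the point $\xi -
  tv$ avoids the finitely many closed cones of~$\Delta$ which
  miss~$\xi$. Hence it lies in some $\tau \in \Delta$ containing~$\xi$.
  The face $\sigma$ of~$\tau$ contains the sum $(\xi - tv) + tv$ of two
  elements of~$\tau$, so it contains $\xi - tv$. Thus $0 \leq (\xi -
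  tv)(a) = -t\,v(a) \leq 0$.
\end{proof}

\section{The main theorem}

\begin{theorem}[\textsc{H\"uttemann} and \textsc{Quinn}~\cite{HQ}]
  \label{thm:main}
  For any unital ring~$R$, any lattice $M$ of rank~$n$, and any bounded
  cochain complex~$D$ of finitely generated free $R[M]$-modules, the
  following statements hold.
  \begin{enumerate}[{\rm (a)}]
  \item If $D$ is $R$-finitely dominated, then
    \begin{enumerate}[{\rm (i)}]
    \item $D$ is $R[M \cap U]$-finitely dominated whenever $U \subseteq
      M_\bR$ is a linear subspace spanned by elements of~$M$;
    \item $D \tensor_{R[M]} R\nov{\sigma}$ is acyclic whenever $\sigma
      \neq M_\bR$ is a cone of dimension~$n$.
    \end{enumerate}
  \item If $\Delta$ is a complete fan and $D \tensor_{R[M]}
    R\nov{\sigma^\vee}$ is acyclic for all non-zero cones $\sigma \in
    \Delta$, then $D$ is $R$-finitely dominated.
  \end{enumerate}
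\end{theorem}

\begin{proof}
  {\it Part\/}~(a): For~(i), put $R' = R[M \cap U]$. The group $M/(M
  \cap U)$ is torsion-free, so $M = (M \cap U) \oplus M'$ for some
  lattice~$M'$, and $L = R'[M']$. Supports with respect to this
  description of~$L$ are the projections to~$M'$ of the original ones.
  Given a non-zero linear form on~$M'_\bR$, extend it by zero on $M \cap
  U$. By Proposition~\ref{prop:translate} the extension is positive on
  $\supp (1 - \partial s)$ for some $L$-linear homotopy~$s$. So $D$ is
  movable over~$R'$, and Theorem~\ref{thm:movable} applies with ground
  ring~$R'$.

  For~(ii), take $F$ as in Proposition~\ref{prop:translate}, and choose
  $m \in M$ such that $m+F$ lies in the interior of~$\sigma$. We obtain
  an $L$-linear map $\varphi = 1 - \partial s$ supported in that
  interior. Let $\eta$ be admissible for~$\sigma$. Since $\sigma \neq
  M_\bR$, its interior misses its cospan, so there is $\delta>0$ with
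  $\eta \geq \delta$ on $\supp \varphi$. Then $\supp \varphi^i$ is a
  finite subset of~$\sigma$ on which $\eta \geq i\delta$. By
  Lemma~\ref{lem:series}, the sum $\sum_{i \geq 0} \varphi^i$ is a
  well-defined matrix over $R\nov{\sigma}$, and it is inverse to $1 -
  \varphi = \partial s$. Thus $D \tensor_L R\nov{\sigma}$ has a
  null-homotopic automorphism, and is acyclic.

  \medbreak

  {\it Part\/}~(b): By Theorem~\ref{thm:movable} it suffices to show
  that $D$ is movable over~$R$. Let $\xi \neq 0$, and let $\sigma \neq
  \{0\}$ be the smallest cone of~$\Delta$ containing it. The bounded
  free complex $D \tensor_L R\nov{\sigma^\vee}$ is acyclic, so it has a
  contraction~$S$. This is a matrix over $R\nov{\sigma^\vee}$ with $dS +
  Sd = 1$. Choose $r \in \bR$ with $r + \xi(a) \geq 0$ for all $a \in
  \supp d$, and let $s$ be obtained from~$S$ by keeping only the terms
  $r_m x^m$ with $\xi(m) \leq r$. By Lemmas~\ref{lem:fan}
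  and~\ref{lem:series} only finitely many terms remain, so $s$ is an
  $L$-linear homotopy on~$D$. Now
  \[1 - \partial s = d\,(S-s) + (S-s)\,d \ ,\]
  and $\xi$ is positive on every exponent occurring on the right.
\end{proof}

\end{document}
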